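# A short proof of the diversity–multiplexing theorem for selective-fading multiple-access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coronel, Gärtner and Bölcskei gave a formula for the diversity–multiplexing tradeoff of selective-fading MIMO multiple-access channels, together with a design criterion under which a code attains it. We give a short, self-contained proof of the converse bound and of the optimality of the criterion, for every channel covariance. Achievability is one application of Markov's inequality to a product of minors. The converse is a volume count followed by Gram–Schmidt. Without the hypothesis that a code meeting the criterion exists, the formula is false for some covariances, as Lu et al. observed. In a separate section we prove it without that hypothesis for OFDM channels with consecutive taps and enough tones.

## 1. Statement and background

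### 1.1 The model

There are $U$ users with $M_T$ antennas each and one receiver with $M_R$ antennas. With $s=\mathsf{SNR}/M_T$, the output in slot $n=0,\dots,N-1$ is

$$Y_n=\sqrt s\,\sum_u H_{u,n}x_{u,n}+Z_n .$$

The noise $Z=[Z_0\cdots Z_{N-1}]$ is *standard Gaussian*, meaning that its entries are i.i.d. $\mathcal{CN}(0,1)$. The scalar links are independent circularly symmetric Gaussian processes in $n$. They share a covariance matrix $R$ with unit diagonal and rank $\rho$. The receiver knows the channel and decodes by maximum likelihood (ML).

We write $\|\cdot\|$ for the Frobenius norm. The symbols $\doteq$, $\dot\le$, $\dot\ge$ compare exponents of $s$ as $s\to\infty$.

User $u$ has $|\mathcal C_u|\doteq s^{Nr_u}$ equiprobable codewords $X_u\in\mathbb C^{M_T\times N}$, and at least two. Each satisfies $\|X_u\|^2\le M_TN$. Let $\mathcal E_S$ be the event that exactly the users in the nonempty set $S$ are decoded wrongly. The total error probability is $P_e=\sum_S\mathbb P(\mathcal E_S)$. A code family has diversity $d(\mathcal C)$ if $P_e\doteq s^{-d(\mathcal C)}$. The supremum of $d(\mathcal C)$ over code families is $d^\star(\mathbf r)$.

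For each $S$ put

$$t_S=|S|M_T,\qquad m_S=\min(t_S,M_R),\qquad L_S=\rho\max(t_S,M_R),\qquad r(S)=\sum_{u\in S}r_u .$$

Let $d_S$ be the piecewise linear function with $d_S(k)=(m_S-k)(L_S-k)$ for $k=0,\dots,m_S$, extended by zero beyond $m_S$. Set

$$D(\mathbf r)=\min_S d_S(r(S)).$$

Finally, let $E$ be a $t_S\times N$ matrix formed by stacking one nonzero codeword difference for each user in $S$. The Hadamard product $R^T\odot E^*E$ has rank at most $\rho t_S$. When $N\ge\rho t_S$, let $\lambda_1\le\dots\le\lambda_{\rho t_S}$ be its $\rho t_S$ largest eigenvalues, and put

$$\Lambda_S=\min_E\ \lambda_1\cdots\lambda_{m_S}.$$

The assumption in [1] that all these eigenvalues are nonzero is the condition $\Lambda_S>0$.

### 1.2 What was known

The main theorem of Coronel, Gärtner and Bölcskei [1, Theorem 2] states that $d^\star(\mathbf r)=D(\mathbf r)$, and that a code attains this value if, for some $\epsilon>0$,

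$$\Lambda_S\ \dot\ge\ s^{-(r(S)-\epsilon)}\quad\text{for every }S. \tag{1}$$

The longer version [2] relaxes (1) for the sets $S$ that do not attain the minimum in $D$.

**The formula cannot be proved unconditionally, because it is false for some $R$.** The proof in [1] derives $d^\star=D$ from a code satisfying (1), and does not show that such a code exists in general. Lu, Lahtonen, Vehkalahti and Hollanti [6] pointed out that block fading is a counterexample. This was disputed in [7], so Section 3 verifies it directly. What the argument of [1] yields is the bound $d^\star\le D$, together with $d(\mathcal C)=d^\star=D$ under the criterion.

The only earlier proof of this result that I know is the one in [1, 2]. It combines four ingredients:

- a reduction to an auxiliary "Jensen channel" [3];
- the outage theorem of Zheng and Tse [4], proved from the Wishart eigenvalue density by Laplace's method;
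- the outage converse of Tse, Viswanath and Zheng [5], proved from Fano's inequality;
- a pairwise-error and union-bound analysis conditioned on no outage, for which it refers to [3].

For flat fading, the unconditional formula holds when $N\ge UM_T+M_R-1$ [5]. For a single user on a frequency-selective channel, the curve was found by Medles and Slock [8]. Slock [9] rederived it using triangular factorizations and studied the number of tones needed.

### 1.3 Results

**Theorem 1.** *For every covariance $R$, all antenna numbers and all rates:*

*(a) If $\Lambda_S\ \dot\ge\ s^{-\gamma_S}$ with $\gamma_S\ge0$, then $\mathbb P(\mathcal E_S)\ \dot\le\ s^{-d_S(\gamma_S)}$, whatever the codebook sizes.*

*(b) Every code family has $P_e\ \dot\ge\ s^{-D(\mathbf r)}$.*

*(c) If (1) holds with some $\epsilon\ge0$, then $d(\mathcal C)=d^\star(\mathbf r)=D(\mathbf r)$. More generally, it suffices that the hypothesis of (a) hold for every $S$ with $d_S(\gamma_S)\ge D(\mathbf r)$.*

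This contains Theorem 1 of [1], the result described above, and the refinement in [2]. It also allows $\epsilon=0$, which Section 3 shows to be the case that matters.

The main contribution is the proof, which is all of Section 2. It invokes none of the four ingredients above and uses only basic linear algebra and probability. The family of minors in Lemma 1 is familiar from the study of determinantal ideals, for example [10]. The Gram–Schmidt computation in Section 2.3 is the classical Bartlett decomposition.

Our second result restores the unconditional formula for the standard frequency-selective model. Call the channel a *tap channel* if

$$H_{u,n}=\sum_{l=0}^{\rho-1}\zeta_n^{\,l}\,T_{u,l},$$

where the $\zeta_n\in\mathbb C$ are distinct and the $\rho$ taps of each link have a nonsingular covariance. OFDM is the case $\zeta_n=e^{-2\pi in/N}$, and flat fading is the case $\rho=1$.

**Theorem 2.** *For a tap channel with $N\ge\rho\max(UM_T,M_R)+\min(UM_T,M_R)-1$, we have $d^\star(\mathbf r)=D(\mathbf r)$ for all $\mathbf r$.*

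For $\rho=1$ this is the theorem of [5], with the same block length. I know no earlier proof for several users and $\rho>1$. Theorem 2 is a supplement, and Theorem 1 does not depend on it.

## 2. Proof of Theorem 1

Fix $S$, drop it from the notation, and write $r=r(S)$. The letters $c,C$ denote positive constants independent of $s\ge1$. Singular values are ordered $\sigma_1\ge\sigma_2\ge\cdots$.

Choose unit vectors $v_n\in\mathbb C^\rho$ with $R(n,n')=v_{n'}^*v_n$. The joint $M_R\times t$ channel of the users in $S$ can then be written

$$H_n=\sum_{l=1}^\rho v_{n,l}W_l=W(v_n\otimes I_t),\qquad W=[W_1\ \cdots\ W_\rho].$$

Here $W$ is a standard Gaussian $M_R\times\rho t$ matrix. It has $mL$ entries, and both its dimensions are at least $m$.

For $0\le x\le m$ we have

$$d(x)=2\sum_{\ell=1}^{m-1}(\ell-x)^++(L-m+1)(m-x), \tag{2}$$

$$d(x)=\sum_{i=1}^m(L+m-2i+1)\min\{1,(i-x)^+\}. \tag{3}$$

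Indeed, both right-hand sides are linear between integers and equal $(m-k)(L-k)$ at $x=k$.

### 2.1 A lemma on minors

A *diagonal* of a matrix is the set of all positions $(i,j)$ with a given value of $j-i$. A minor is *solid* if its rows are consecutive and its columns are consecutive.

**Lemma 1.** *Let $f_1,\dots,f_k$ be solid minors of a standard Gaussian matrix whose main diagonals lie on different diagonals of that matrix. Then $\mathbb E\,|f_1\cdots f_k|^{-2\theta}<\infty$ for $0<\theta<1$.*

*Proof.* If $w\sim\mathcal{CN}(0,1)$, then for every $a\in\mathbb C$,

$$\mathbb E|w-a|^{-2\theta}\le1+\frac1\pi\int_{|z|\le1}|z|^{-2\theta}=1+\frac1{1-\theta}. \tag{4}$$

The top-left corners of the minors are distinct. Let $w$ be the first corner in row-by-row order, say that of $f_1$. No other minor involves $w$, because every entry of a minor comes at or after its corner.

Write $f_1=gw+h$, where $g$ and $h$ do not involve $w$. Here $g$ is the solid minor left after deleting the first row and column of $f_1$, with the empty minor equal to $1$. By (4), integrating over $w$ replaces $f_1$ by $g$ at the cost of a constant factor. Repeat until no entries remain. ∎

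### 2.2 Achievability: part (a)

There is nothing to prove if $\gamma_S\ge m$. Otherwise fix $\gamma\in(\gamma_S,m)$, so that $\Lambda\ge s^{-\gamma}$ for large $s$.

Suppose $\mathcal E_S$ occurs. Let $E=[e_0\cdots e_{N-1}]$ be the difference between the sent and decoded words of the users in $S$. Let $\Phi$ be the $\rho t\times N$ matrix with columns $v_n\otimes e_n$. Then $W\Phi$ has columns $H_ne_n$, and $\Phi^*\Phi=R^T\odot E^*E$.

The ML rule gives $\|\sqrt s\,W\Phi+Z\|\le\|Z\|$, so $\|W\Phi\|^2\le4\|Z\|^2/s$. Since $\Phi$ has full row rank, $W=(W\Phi)\Phi^+$, where $\Phi^+$ is the pseudoinverse. Hence

$$\sigma_i(W)^2\le\|W\Phi\|^2\,\sigma_i(\Phi^+)^2\le\frac{4\|Z\|^2}{s\lambda_i}.$$

The $\lambda_i$ are at most $\|\Phi\|^2\le4tN$, so $\lambda_1\cdots\lambda_\ell\ge cs^{-\gamma}$ for $\ell<m$. They are in increasing order, so $\lambda_1\cdots\lambda_\ell\ge s^{-\gamma\ell/m}$ for $\ell\ge m$. Any $\ell\times\ell$ minor $f$ of $W$ has $|f|\le\sigma_1(W)\cdots\sigma_\ell(W)$. Therefore

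$$|f|^2\le C\|Z\|^{2\ell}\times\begin{cases}s^{-(\ell-\gamma)},&\ell<m,\\ s^{-\ell(1-\gamma/m)},&\ell\ge m.\end{cases} \tag{5}$$

For each diagonal of $W$ of length greater than $\gamma$, take the solid minor having it as main diagonal. Let $F$ be the product of these minors and $K$ the sum of their sizes.

The matrix $W$ has exactly two diagonals of each length $1,\dots,m-1$. Its other diagonals have total length $mL-m(m-1)=m(L-m+1)$. So by (2), multiplying the bounds (5) gives

$$|F|^2\le C\|Z\|^{2K}s^{-d(\gamma)}.$$

This consequence of $\mathcal E_S$ no longer involves the codewords. Since $W$ and $Z$ are independent, Markov's inequality gives

$$\mathbb P(\mathcal E_S)\le C^\theta s^{-\theta d(\gamma)}\ \mathbb E\|Z\|^{2K\theta}\ \mathbb E|F|^{-2\theta}.$$

For $0<\theta<1$ the last factor is finite by Lemma 1. Letting $\theta\uparrow1$ and $\gamma\downarrow\gamma_S$ proves (a). ∎

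### 2.3 Converse: part (b)

Reveal the messages of the users outside $S$ to the receiver, which subtracts their signals. This can only lower the optimal error probability. There remain $\mathcal N\doteq s^{Nr}$ equiprobable messages. We show that $P_e\ \dot\ge\ s^{-d(r)}$.

**A weak channel forces errors.** Put $\Gamma_n=\det(I+sH_nH_n^*)$. If $\|Z\|\le1$, then the $i$th coordinate of $Y_n$ in the left singular basis of $H_n$ has modulus at most $1+\sqrt{stN}\,\sigma_i(H_n)$. So, whatever the message, $Y$ lies in one fixed set of volume at most $C\prod_n\Gamma_n$. The decision regions are disjoint and the noise density is at most $1$. Hence

$$\mathbb P(\text{correct}\mid H)\le\mathbb P(\|Z\|>1)+\frac{C\prod_n\Gamma_n}{\mathcal N}. \tag{6}$$

**Weak channels are likely enough.** Let $G$ be a standard Gaussian $m\times L$ matrix. We claim that for $0\le q\le m$,

$$\mathbb P\big(\det(I+sGG^*)\le2^ms^q\big)\ge c\,s^{-d(q)}. \tag{7}$$

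Gram–Schmidt on the rows gives $GG^*=TT^*$ with $T$ lower triangular. Given the earlier rows, each row of $G$ is standard Gaussian in any orthonormal basis adapted to them. So the entries of $T$ are independent. Those below the diagonal are standard Gaussian, and $T_{ii}^2$ is a sum of $L-i+1$ squared moduli of independent standard Gaussians.

The squared column norms $\tau_i$ of $T$ are therefore independent sums of $L+m-2i+1$ such terms. Put $\alpha_i=\min\{1,(i-q)^+\}$. By (3), the event that $\tau_i\le s^{-\alpha_i}$ for all $i$ has probability at least $cs^{-d(q)}$. On this event, Hadamard's inequality gives

$$\det(I+sGG^*)=\det(I+sT^*T)\le\prod_i(1+s\tau_i)\le2^ms^{\sum_i(1-\alpha_i)}=2^ms^q.$$

This proves (7).

**Conclusion.** Take $G=W$ if $M_R\le t$, and $G=[W_1^T\cdots W_\rho^T]$ otherwise. Then $H_n$ or $H_n^T$ equals $G(v_n\otimes I)$. Since $v_n\otimes I$ has orthonormal columns, $\Gamma_n\le\det(I+sGG^*)$ for every $n$.

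If $r>0$, fix $0\le q<\min(r,m)$. On the event in (7), the last term of (6) tends to zero uniformly. Thus $P_e\ge cs^{-d(q)}$ for large $s$. Now let $q\uparrow\min(r,m)$.

If $r=0$, use the event $\|W\|^2\le1/s$, which has probability at least $cs^{-mL}=cs^{-d(0)}$. On it the noiseless outputs are bounded, so every message has output density at least $c$ on the unit ball. Each point of that ball is decoded wrongly for $\mathcal N-1\ge\mathcal N/2$ messages. So the conditional error probability is bounded below, and $P_e\ge cs^{-d(0)}$.

Since $S$ was arbitrary, (b) follows. ∎

### 2.4 Part (c)

Summing (a) over $S$ gives $P_e\ \dot\le\ s^{-D(\mathbf r)}$. Under (1) we may take $\gamma_S=r(S)$ here. Part (b) gives the reverse inequality for this code and for every other. Hence $d(\mathcal C)=d^\star(\mathbf r)=D(\mathbf r)$. ∎

## 3. Two remarks on the statement

**The hypothesis in (c) cannot be dropped.** The example is from [6]. Take $U=1$, $M_T=M_R=2$, $r=1$ and any even $N$. Let the channel equal one standard Gaussian matrix in half the slots and an independent one in the other half. Then $\rho=2$ and $D=3$.

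Apply (7) to each of the two matrices, with $m=L=2$ and $0\le q<1$. With probability at least $cs^{-2(4-3q)}$, every $\Gamma_n$ is at most $4s^q$. By (6), every code then has $P_e\ge cs^{-2(4-3q)}$ for large $s$. Letting $q\uparrow1$ gives $d^\star\le2<3=D$.

**The case $\epsilon=0$ is the one that matters.** Suppose $0<r(S)\le m_S$ for all $S$. Each $d_S$ is strictly decreasing on $[0,m_S]$. If (1) held with $\epsilon>0$, part (a) would give an exponent larger than $D(\mathbf r)$, contradicting (b). So $\epsilon>0$ requires a code whose true rate is below its nominal rate, as in the example in [1, Section V]. Part (a) covers such codes too.

With $\epsilon=0$ the criterion can hold at the true rate. For one user on a flat channel with $M_R\ge M_T$, the non-vanishing-determinant codes of [13] satisfy it.

## 4. Supplement: proof of Theorem 2

We need a version of Lemma 1 for matrix polynomials. Write $\Delta_\ell(A)=\sigma_1(A)\cdots\sigma_\ell(A)$.

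**Lemma 2.** *Let $m\le M$ and $L=\rho M$. Let $H(z)$ be an $m\times M$ matrix polynomial of degree $\nu=\rho-1$ with standard Gaussian coefficients. Let the list $\ell_1,\dots,\ell_{L+m-1}$ contain each of $1,\dots,m-1$ twice, with all its other terms equal to $m$. For distinct points $\zeta_j$, put $\Psi=\prod_j\Delta_{\ell_j}(H(\zeta_j))$. Then $\mathbb E\,\Psi^{-2\theta}<\infty$ for $0<\theta<1$.*

The conclusion passes to any subproduct by Hölder's inequality, since the omitted factors have all positive moments. It also holds for any nonsingular tap covariance. The coefficient density is then at most a constant times that of a rescaled standard Gaussian, and $\Psi$ is homogeneous.

### 4.1 Lemma 2 implies Theorem 2

Give user $u$ a codebook of $\max(2,\lceil\mathsf{SNR}^{Nr_u}\rceil)$ words, with all entries independent and uniform on the unit disc. The power constraint holds. Fix $S$, and assume $r<m$, since otherwise $d(r)=0$.

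Consider a competing message tuple that differs from the sent one exactly on $S$. As in Section 2.2, it can be decoded only if $s\|H_ne_n\|^2\le4\|Z\|^2$ for every $n$. Given the sent words, the $e_n$ are independent, have bounded densities, and satisfy $\|e_n\|^2\le4t$. In the right singular basis of $H_n$, the $i$th coordinate of $e_n$ must then have squared modulus at most

$$\min\Big\{4t,\ \frac{4\|Z\|^2}{s\sigma_i(H_n)^2}\Big\}\le\frac{4(t+\|Z\|^2)}{1+s\sigma_i(H_n)^2}.$$

After averaging over $Z$, this has probability at most $C/\prod_n\Gamma_n$. There are at most $Cs^{Nr}$ competitors.

Let $k$ be the number of terms $\ell_j>r$ in the list of Lemma 2. The block-length hypothesis gives $k\le L+m-1\le N$. Averaged over the code,

$$\mathbb P(\mathcal E_S\mid H)\le C\min\Big\{1,\prod_n\frac{s^r}{\Gamma_n}\Big\}\le C\Big(\prod_n\frac{s^r}{\Gamma_n}\Big)^{\theta k/N}\le C\sum_{|I|=k}\ \prod_{n\in I}\Big(\frac{s^r}{\Gamma_n}\Big)^\theta .$$

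The last step holds because the geometric mean of the $k$ largest factors is at least that of all $N$.

In each set $I$ of slots, assign those $k$ values $\ell_j$ to the slots, and use $\Gamma_n\ge s^\ell\Delta_\ell(H_n)^2$. Apply Lemma 2, transposing the channel if necessary. By (2), the average of $\mathbb P(\mathcal E_S)$ is at most $C_\theta s^{-\theta d(r)}$.

Sum over $S$, and for each $s$ choose a code that is no worse than average. Letting $\theta\uparrow1$ gives $P_e\ \dot\le\ s^{-D(\mathbf r)}$. Theorem 1(b) gives the matching bound. ∎

### 4.2 Proof of Lemma 2

The case $\nu=0$ follows from Lemma 1, so let $\nu\ge1$. Let $K_k(z)$ be the leading $k\times k$ block of $H(z)$, and let $A_k=\det K_k$. Outside a null set, each $A_k$ has degree $k\nu$, has simple roots, and vanishes at no $\zeta_j$. Put

$$F=\prod_jA_{\ell_j}(\zeta_j),\qquad\text{so that }|F|\le\Psi .$$

We find coordinates in which $F$ appears in the Jacobian. They are of Gelfand–Zeitlin type; compare [11, 12].

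For a vector or polynomial $x$, let $\mathrm dx$ be the wedge product of the differentials of its complex coefficients. Put $\mathrm d\log x=\bigwedge_i\mathrm dx_i/x_i$. Identities between forms hold up to nonzero constant factors.

**Step 1: adding a row and a column.** Fix $k<m$ and write

$$K=K_k,\qquad K_{k+1}=\begin{pmatrix}K&b\\c&e\end{pmatrix},\qquad A_k=\mu\prod_{i=1}^{k\nu}(z-a_i).$$

Here $\mu=\det Q$, where $Q$ is the leading coefficient of $K$. The roots are simple, so

$$K^{-1}=\sum_i\frac{u_iw_i}{z-a_i}$$

for columns $u_i$ and rows $w_i$. Normalize the first nonzero entry of each $w_i$ to be $1$. Holding $K$ fixed, we change variables three times.

(i) Divide with remainder: $b=K\beta+b_0$ and $c=\beta'K+c_0$, where $\beta,\beta'$ are constant and $b_0,c_0$ have degree less than $\nu$. Then
$$\mathrm db\,\mathrm dc=\mu^2\,\mathrm d\beta\,\mathrm d\beta'\,\mathrm db_0\,\mathrm dc_0 .$$

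(ii) Put $B_i=w_ib_0(a_i)$ and $B_i'=c_0(a_i)u_i$. The product of the determinants of the linear maps $b_0\mapsto B$ and $c_0\mapsto B'$ is
$$\det\Big[\sum_ia_i^{p+q}u_iw_i\Big]_{p,q=0}^{\nu-1}.$$
The $(p,q)$ block is the coefficient of $z^{-p-q-1}$ in the expansion $K^{-1}=Q^{-1}z^{-\nu}+O(z^{-\nu-1})$. It vanishes for $p+q<\nu-1$ and equals $Q^{-1}$ for $p+q=\nu-1$. The determinant is therefore $\pm\mu^{-\nu}$, and
$$\mathrm db_0\,\mathrm dc_0=\mu^\nu\,\mathrm dB\,\mathrm dB' .$$

(iii) Put $\tau_i=B_iB_i'$. The Schur complement formula and partial fractions give
$$A_{k+1}=A_k\,(e-cK^{-1}b)=gA_k-\sum_i\tau_i\frac{A_k}{z-a_i},$$
where $g-e$ is a polynomial of degree at most $\nu$ that does not depend on $e$. Let $V$ be the determinant of the coefficient vectors of the polynomials $A_k/(z-a_i)$. It is nonzero by Lagrange interpolation. The top $\nu+1$ coefficients of $A_{k+1}$ depend only on $g$, through a triangular map with diagonal entries $\mu$. So
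$$\mathrm dA_{k+1}=\mu^{\nu+1}V\,\mathrm dg\,\mathrm d\tau .$$

Since $\mathrm dB\,\mathrm dB'=\mathrm d\log B\,\mathrm d\tau$, these combine to give

$$\mathrm db\,\mathrm dc\,\mathrm de=\frac\mu V\,\mathrm d\beta\,\mathrm d\beta'\,\mathrm d\log B\ \mathrm dA_{k+1}.$$

Differentiating $A_k=\mu\prod_i(z-a_i)$ gives $\mathrm dA_k=V\,\mathrm d\mu\,\mathrm da$, so $V$ cancels in the product of the two forms.

Let $\zeta,\zeta'$ be the two points with $\ell_j=k$, and put $\tilde a_i=(a_i-\zeta)/(a_i-\zeta')$. Then $\mu\,\mathrm d\mu\,\mathrm da=A_k(\zeta)A_k(\zeta')\,\mathrm d\log\mu\ \mathrm d\log\tilde a$. Thus passing from $\mathrm dK_k$ to $\mathrm dK_{k+1}$ replaces the factor $\mathrm dA_k$ by

$$A_k(\zeta)A_k(\zeta')\ \mathrm d\log\mu\ \mathrm d\log\tilde a\ \mathrm d\log B\ \mathrm d\beta\,\mathrm d\beta'\ \mathrm dA_{k+1}. \tag{8}$$

**Step 2: the full coordinate system.** Start from $\mathrm dK_1=\mathrm dA_1$ and apply (8) for $k=1,\dots,m-1$. There remain

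$$L-m+1=(m\nu+1)+(M-m)\rho$$

points with $\ell_j=m$. The values of $A_m$ at $m\nu+1$ of them are linear coordinates for $A_m$. So $\mathrm dA_m$ is the product of these values times their $\mathrm d\log$.

Assign $\rho$ of the other points to each of the last $M-m$ columns $h$ of $H$. Use the coordinates $\xi_j=K_m(\zeta_j)^{-1}h(\zeta_j)$ at those points. Then $\mathrm dh=\prod_jA_m(\zeta_j)\,\mathrm d\xi$, with the product over those $\rho$ points.

Let $y\in\mathbb C^{mL}$ collect all the new coordinates: the $\mu,\tilde a,B,\beta,\beta'$ of every level, the $m\nu+1$ values of $A_m$, and the $\xi$. Let $\kappa_1,\kappa_2,\dots$ be the entries of all the $\beta$, $\beta'$ and $\xi$. We have shown that

$$\mathrm d\log y=J\,\mathrm dH,\qquad J=\frac1{F\prod_i\kappa_i}. \tag{9}$$

To make $y$ single-valued, discard a null set and cut the rest into countably many measurable pieces, ordering the roots holomorphically on each. Every substitution above is reversible when the $B_i$ are nonzero. So $y$ determines $H$ outside a null set.

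**Step 3: $\mathbb E|J|^{2\theta}<\infty$.** Put $\phi=\prod_i\max(|y_i|,|y_i|^{-1})$. For $\eta>0$, the weighted AM–GM inequality gives

$$|J|^{2\theta}\le|J|^2\phi^{-\eta}+\phi^{\eta\theta/(1-\theta)}.$$

By (9) and injectivity, the Lebesgue integral of the first term is at most

$$C\Big(\int_{\mathbb C}\max(|z|,|z|^{-1})^{-\eta}\,|z|^{-2}\Big)^{mL}<\infty .$$

The Gaussian density is bounded, so this term has finite mean.

For the second term, each $y_i^{\pm1}$ is algebraic over the coefficients of $H$. That is, it is a root of an equation $P_0x^n+\dots+P_n=0$ with polynomials $P_j$ and $P_0\not\equiv0$. Its modulus is thus at most $1+\sum_j|P_j/P_0|$. Hence $\phi\le C(1+\|H\|)^C/|P|$ for a nonzero polynomial $P$, where $\|H\|$ is the norm of the coefficients.

A nonzero polynomial in independent Gaussians has finite negative moments of small order. To see this, factor it in one variable, apply Hölder's inequality and (4), and repeat with its leading coefficient. So the second term has finite mean when $\eta$ is small.

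**Step 4: removing the $\kappa_i$.** By Cramer's rule, each $\kappa_i$ is a ratio $f'/f$ of two minors of one matrix, either some $H(\zeta_j)$ or the leading coefficient of $H$. The two minors differ by the replacement of one column, or one row, by another.

Mix those two columns or rows of $H(z)$ by a uniformly random $2\times2$ unitary matrix. This preserves the law of $H$ and the value of $\Psi$, and it rotates the vector $(f,f')$ uniformly. Therefore

$$\mathbb P\big(|\kappa_i|^2>x\ \big|\ \Psi\big)=\frac1{1+x}.$$

There are at most $mL$ of the $\kappa_i$. So the event $\mathcal G$ that $|\kappa_i|^2\le2mL$ for all $i$ satisfies $\mathbb P(\mathcal G\mid\Psi)\ge\frac12$. On $\mathcal G$ we have $\Psi^{-1}\le|F|^{-1}\le C|J|$. Hence

$$\mathbb E\,\Psi^{-2\theta}\le2\,\mathbb E\big[\Psi^{-2\theta}\mathbf 1_{\mathcal G}\big]\le C\,\mathbb E|J|^{2\theta}<\infty .\qquad∎$$

Theorem 2 does not settle shorter block lengths, and it does not classify all covariances for which $d^\star=D$.
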